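\documentclass[english,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{app}{Application}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Bounded-Length Scheme for Remote Generation of Four-Qubit Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ separated parties, each of whom is told a measurement on one part of a known quantum state. They must generate the outcomes with exactly the quantum distribution, using shared randomness and a number of bits that is fixed in advance. We show that this is possible for every state of four qubits, pure or mixed, and all local measurements. It is impossible for almost every pure state of six or more qubits. Only the case of five qubits is left open. We first prove that a state can be simulated if and only if its Born probability is a mixture of product functions of finite total weight. For four qubits, the direct dyadic decomposition misses this condition by a divergent sum over scales. We make the sum converge using Behrend's construction and a test built from a number field with one complex place.
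\end{abstract}

\section{Introduction}

Suppose that $n$ parties agree on a state $\sigma$ on $\C^{d_1}\otimes\cdots\otimes\C^{d_n}$. Party $i$ is then given a POVM $\{E^{(i)}_{a}\}$ on $\C^{d_i}$ with finitely many outcomes, which the others do not see. The parties have no quantum systems. They may use unlimited shared and private randomness and may broadcast bits, after which party $i$ outputs $a_i$. The outputs must have exactly the distribution $\Tr(\sigma\, E^{(1)}_{a_1}\otimes\cdots\otimes E^{(n)}_{a_n})$. We call $\sigma$ \emph{simulable} if some measurable protocol achieves this with at most $c$ bits, for a constant $c$ that depends neither on the measurements nor on the randomness. Which states are simulable?

Two cases are well understood.
\begin{itemize}
\item[1.] If only the \emph{expected} number of bits has to be finite, there is no obstacle. The parties can refine descriptions of their measurements until the outcome is determined~\cite{massar,bdg19}.
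\item[2.] Every state of two qubits is simulable, and two bits suffice~\cite{tb,rtq}.
\end{itemize}

Li and El Gamal~\cite{le} treated entanglement simulation as an instance of universal remote generation of a random variable. Their dyadic scheme simulates a Bell state with one message of finite expected length, and Castellano, Sekatski and Brunner~\cite{csb} obtained finite expected length in every dimension. For worst-case length, de~Gois, Santos and Vieira~\cite{gsv} recently settled the two-party problem. Two qutrits can be simulated with $357$ bits, while no bounded message simulates two maximally entangled ququarts.

Much less is known for more parties. Broadbent, Chouha and Tapp~\cite{bct} proved a lower bound for GHZ states and noted that the existence of a finite simulation was open. Branciard and Gisin~\cite{bg} simulated equatorial measurements on the three-qubit GHZ state with three bits. Brassard, Devroye and Gravel~\cite{bdg16,bdg19} handled all measurements, first on GHZ states and then on all states, but with messages of unbounded length. The two-party results do not settle the multiparty problem. Their protocols need a whole side of a bipartition to be held by one party, and their lower bound uses arbitrary measurements on a ququart.

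In this paper, we prove the following for states with one qubit per party.
\begin{itemize}
\item \emph{Every state of at most four qubits is simulable} (Theorem~\ref{thm:four}).
\item \emph{For $n\ge6$, almost no pure state of $n$ qubits is simulable}, even when only projective measurements are allowed (Theorem~\ref{thm:six}).
\end{itemize}
Thus the largest $n$ for which all $n$-qubit states are simulable is four or five. We do not decide which. The number of bits in our scheme depends on the state, and we do not estimate it.

The difficulty lies near the outcomes of probability zero. An outcome with amplitude about $t$ has probability about $t^2$. A scheme can therefore afford to certify such an amplitude by guessing among slightly fewer than $t^{-2}$ possibilities. For three qubits, we show that a polylogarithmic number is enough. For four qubits, one can guess the measurement of one party to accuracy $t$, which takes $t^{-2}$ possibilities. Every dyadic scale then uses up a constant share of the available probability, and there are infinitely many scales. Our main task is to reduce $t^{-2}$ to $t^{-2+\eta}$ while keeping the distribution exact.

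Several ingredients have earlier sources. The weight defined below is a form of the efficiency bound of~\cite{llr}, and the coin manipulations in Theorem~\ref{thm:crit} are in the spirit of Bernoulli factories~\cite{ko}. A passage from a multiple of the Born probability to a bounded protocol appears for qutrits in~\cite{gsv}. Lemma~\ref{lem:smooth}(a) uses the dyadic decomposition of~\cite{le}. Lemma~\ref{lem:merge} uses Behrend's construction~\cite{behrend} to build induced matchings, as in~\cite{rs}. We recall the use of positivity of a trace form to exclude incidences from Pohoata's work on the minimal distance problem~\cite{pohoata}. Theorem~\ref{thm:six} adapts the zero-slope argument of~\cite{gsv}.

The results have the following two applications.

\begin{app}[Bell tests with lossy detectors]
Given a protocol padded to exactly $c$ bits, let the parties guess its transcript from shared randomness, and let each answer only if the guess agrees with what it would have sent. All of them answer with probability $2^{-c}$, and conditionally on this the answers have the quantum distribution. So every four-qubit state has a positive joint detection rate at which the postselected statistics of all measurements have a local model. Conversely, a model with a constant positive rate gives finite weight. Almost no pure six-qubit state has such a model.
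\end{app}

\begin{app}[Local filtering]
Let $\psi'$ be proportional to $(L_1\otimes\cdots\otimes L_n)\psi$ for linear maps $L_i$. Up to a bounded product factor, the Born probability of $\psi'$ is that of $\psi$ after a local change of inputs. By Theorem~\ref{thm:crit}, if $\psi$ is simulable then so is $\psi'$. Simulability is therefore a property of the class of a state under stochastic local operations.
\end{app}

Section~\ref{sec:weight} characterizes simulability in terms of weight. Section~\ref{sec:three} treats three qubits in a uniform way, which we need in Section~\ref{sec:four} for four qubits. Section~\ref{sec:lower} contains the lower bound. Two technical proofs are given in the Appendix.

\subsection{Notation}

A \emph{cell} is a product $X_1\times\cdots\times X_n$ of measurable sets of inputs. The $X_i$ are its \emph{sides}, and its \emph{size} is the largest diameter of a side. A function is \emph{additive} if it has the form $\sum_i z_i(x_i)$. We write $\D$ for the closed unit disc and $[z]$ for a Gaussian integer nearest to $z$. A number is \emph{dyadic} if it is an integer power of two. Constants in $\lesssim$ and $O(\cdot)$, and the word ``bounded'', may depend on the state, but never on scale parameters or cells.

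\section{Functions of Finite Weight}\label{sec:weight}

In this section, we reduce simulability to a property of a single function.

\begin{defn}[Weight]
A \emph{product function} on a cell is a function $\prod_i f_i(x_i)$ with $0\le f_i\le1$. We write $\omega(F)\le K$ if $F=\int F_\lambda\,d\nu(\lambda)$ pointwise, where the $F_\lambda$ form a measurable family of product functions and $\nu$ is a nonnegative measure of mass at most $K$. We call $\omega$ the \emph{weight}. We write $\|F\|\le K$ if the same holds with a complex measure of total variation at most $K$.
\end{defn}

Both quantities are countably subadditive and submultiplicative, and $\|F\|\le\omega(F)$. Neither increases under restriction to a smaller cell, or under extension by zero to a larger one. Since $1-\prod_if_i$ is a sum of $n$ product functions,
\begin{equation}\label{eq:slack}
G\text{ real},\ \|G\|\le K\quad\Longrightarrow\quad\omega(K+G)\le(n+1)K .
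\end{equation}

\begin{thm}\label{thm:crit}
Let $p(x)=\langle x|\sigma|x\rangle$, where $x=x_1\otimes\cdots\otimes x_n$ ranges over products of unit vectors. Then $\sigma$ is simulable if and only if $\omega(p)<\infty$. This condition is necessary even when only measurements in orthonormal bases have to be simulated.
\end{thm}

\begin{IEEEproof}
For necessity, complete each $x_i$ measurably to an orthonormal basis. Fix the shared randomness and a transcript. The probability that this transcript occurs and every party outputs its first outcome is a product function. A $c$-bit protocol has at most $2^c$ transcripts, so $\omega(p)\le2^c$.

Now let $\omega(p)\le W$. Every POVM on $\C^{d}$ is a mixture of postprocessed POVMs with $d^2$ effects of rank at most one~\cite{dlp}, and each party can make this reduction privately. The inputs are then bounded lists of vectors, there are $m=\prod_id_i^2$ joint outcomes, and the probability $p_a$ of each outcome $a$ has weight at most $W$.

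Call $F$ a \emph{coin} if a bounded protocol produces a public bit that equals one with probability $F$. A function of weight at most one is a coin: the parties share $\lambda$, and party $i$ announces a bit of mean $f_i(x_i)$. Complements, products and finite mixtures of coins are coins.

Choose an integer $N\ge m(n+2)W$ and put $r=\min\{W/(4N^2),\,1/(m(n+1))\}$. Each $p_a$ is a polynomial in the real coordinates of the inputs. Hence we can split the inputs into finitely many cells, each with a base point $\xi$, on which $\|p_a-p_a(\xi)\|\le r$ for all $a$. We claim that on each cell
\begin{equation}\label{eq:split}
p_a=\ell_a+F_a/m,\qquad\text{where }\ell_a\ge0\text{ is a constant and }F_a\text{ is a coin}.
\end{equation}
If $p_a(\xi)\ge r$, take $\ell_a=p_a(\xi)-r$ and apply~\eqref{eq:slack}. Otherwise take $\ell_a=0$. The coin $F=p_a/W$ then has $\|F\|\le1/(2N^2)$, and
\[
F=\frac{N-1}{N^2}\bigl(1-(1-F)^N\bigr)+F\cdot\Bigl(\frac1N+G\Bigr),\qquad
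G=\frac{N-1}{N}\Bigl(1-\frac1N\sum_{k=0}^{N-1}(1-F)^k\Bigr).
\]
Here $\|G\|\le(1+1/(2N^2))^N-1\le1/N$, so $\omega(1/N+G)\le(n+1)/N$. Thus $NF/(n+2)$ is a coin, and so is its submultiple $mp_a$. This proves~\eqref{eq:split}.

\noindent{\bf Simulation scheme for states of finite weight.}
\begin{enumerate}
\item The parties announce the cell containing their inputs.
\item They draw $a$ uniformly with shared randomness and toss $F_a$. On success they output $a$.
\item On failure they output a shared sample from the distribution proportional to $(\ell_a)$.
\end{enumerate}
The probability of failure is $1-\sum_a(p_a-\ell_a)=\sum_a\ell_a$. Hence $a$ is output with probability $F_a/m+\ell_a=p_a$. Finitely many coins are involved, so the communication is bounded.
\end{IEEEproof}

\section{Three Qubits}\label{sec:three}

By subadditivity, it is enough to bound the weight for pure states. Every unit vector of $\C^2$ is proportional to $(1,\bar x)$ or $(\bar x,1)$ with $x\in\D$. The inputs therefore split into $2^n$ cells, on each of which
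\begin{equation}\label{eq:chart}
p=|A(x_1,\ldots,x_n)|^2\prod_i(1+|x_i|^2)^{-1}.
\end{equation}
The polynomial $A$ is \emph{multi-affine}, that is, of degree at most one in each variable. Our goal is to show that $\omega(|A|^2)<\infty$ on $\D^n$. Until the end of Section~\ref{sec:four} we take $n=4$, allowing $A$ to be independent of some variables.

We decompose $|A|^2$ by scale. Let $\chi:\C\to[0,1]$ be smooth and radial, equal to $1$ near $0$ and to $0$ for $|z|\ge1/2$. Put
\[
g(z)=\frac23\int_1^2\exp\Bigl(-\frac{u^2\chi(z/u)}{|z|^2}\Bigr)u\,du,\qquad g(0)=0 .
\]
Then $g>0$ away from $0$, and $g(z)=1$ for $|z|\ge1$. Near $0$ we have $g(z)=\frac13|z|^2(e^{-1/|z|^2}-e^{-4/|z|^2})$, so every root $g^{1/N}$ is smooth. For $s>0$ let $g_s=g(A/s')$, where $s'$ is the largest dyadic number not exceeding $s$. Thus $g_s=1$ wherever $|A|\ge s$. Joining the ranges of integration and rescaling gives
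\begin{equation}\label{eq:layer}
\sum_{s\text{ dyadic}}s^2g_s=c_g|A|^2
\end{equation}
for a constant $c_g>0$.

\begin{defn}[Tame function]
A function on a cell is \emph{tame} if it equals $h(w_1(x_1),\ldots,w_4(x_4))$, where the \emph{coordinates} $w_i$ are bounded measurable real vectors and $h$ is smooth on the whole space. For a family of tame functions, we require the number of coordinates, their range, and the bound on each derivative of $h$ on each compact set to be uniform.
\end{defn}

The next lemma is proved in Appendix~\ref{apx:smooth}.

\begin{lem}\label{lem:smooth}
\begin{itemize}
\item[(a)] A tame function has $\|h\|\lesssim1$. If $h\ge0$ on the whole space and the fixed integer $N$ exceeds the number of real coordinates, then $\omega(h^N)\lesssim1$.
\item[(b)] If $k$ is additive with values in $\Z^d$ or in a finite abelian group, then $\|\one\{k=e\}\|\le4^4$ for every $e$.
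\item[(c)] If $Z$ is additive, possibly unbounded, and $U,R$ are tame with $|U|\gtrsim1$, then $\omega(g(UZ+R))\lesssim1$.
\end{itemize}
\end{lem}

By part (a), each $g_s$ has finite weight. For $s\ge1$ the function $s\,g_s^{1/9}$ is tame, so $\omega(g_s)\lesssim s^{-9}$. Hence
\begin{equation}\label{eq:tail}
\sum_{s>t_0,\ s\text{ dyadic}}s^2\omega(g_s)<\infty\qquad\text{for every }t_0>0,
\end{equation}
and only small scales matter.

\begin{lem}\label{lem:three}
Let $A^\circ(x_1,x_2,x_3)$ be multi-affine with bounded coefficients, let $R$ be tame on a cell in $\D^4$, and let $0<t\le1/2$. On that cell, $\omega(g(A^\circ/t+R))\lesssim\log^6(1/t)$.
\end{lem}

\begin{IEEEproof}
Write $A^\circ=(1,x_1)(M_0+x_3M_1)(1,x_2)^T$ with $2\times2$ matrices $M_0,M_1$. The product of $\det M_1$ and the discriminant of $z\mapsto\det(M_0+zM_1)$ is a nonzero homogeneous polynomial of degree six in the entries. By Cauchy's estimates, we can change the entries by at most $t$ so that its modulus is $\gtrsim t^6$. We absorb this change in $R$. The roots $z_1,z_2$ of $\det(M_0+zM_1)$ now satisfy $|z_j|\lesssim t^{-6}$ and $|z_1-z_2|\gtrsim t^3$, and
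\[
M_0+x_3M_1=\frac{(x_3-z_2)(M_0+z_1M_1)-(x_3-z_1)(M_0+z_2M_1)}{z_1-z_2}.
\]
Both matrices in the numerator have rank at most one. So $A^\circ=P-P'$, where each of $P,P'$ is a product of three affine functions of one variable with coefficients $O(t^{-C})$.

For each of the six factors $L$, split $\D$ into $O(\log(1/t))$ pieces. One piece is $\{|L|\le t^{2C+1}\}$, and on each of the others a branch of $\ln L$ varies by at most $1/10$. This gives $O(\log^6(1/t))$ cells. On each of them, either $P/t$ is tame and is absorbed in $R$, or $P=P_0e^\zeta$ with $P_0$ constant and $\zeta$ a sum of three coordinates of modulus at most $1/10$. The same holds for $P'$.

If at most one product remains, Lemma~\ref{lem:smooth}(c) applies with constant $Z$. Otherwise assume $|P_0|\ge|P_0'|$ and write
\[
P-P'=P_0e^\zeta(1-e^\vartheta),\qquad\vartheta=\ln(P_0'/P_0)+\zeta'-\zeta,
\]
with the principal logarithm. If $|P_0'/P_0|<e^{-2}$, take $Z=P_0/t$ and $U=e^\zeta(1-e^\vartheta)$. If not, $\vartheta$ is bounded and $|\mathrm{Im}\,\vartheta|\le\pi+0.6$. We then take $Z=P_0\vartheta/t$ and $U=e^\zeta(1-e^\vartheta)/\vartheta$. In both cases $|U|\gtrsim1$, and Lemma~\ref{lem:smooth}(c) applies.
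\end{IEEEproof}

Combining Lemma~\ref{lem:three} with~\eqref{eq:layer}, \eqref{eq:tail} and Theorem~\ref{thm:crit} gives the following.

\begin{cor}\label{cor:three}
If $A$ depends on at most three variables, then $\omega(|A|^2)<\infty$. In particular, every three-qubit state is simulable.
\end{cor}

\section{Four Qubits}\label{sec:four}

We now come to the main result.

\begin{thm}\label{thm:four}
Every state of four qubits is simulable.
\end{thm}

By~\eqref{eq:layer}, a bound $\omega(g_t)\lesssim t^{-2+\eta}$ would be enough. We obtain such a bound after adding terms of coarser scale, whose contribution to~\eqref{eq:layer} is small and can be compensated. These terms correct errors that occur away from the zeros of $A$. If real functions $F$ and $G$ agree on $\{|A|<s\}$ and $\|F-G\|\le K$, then $F+Kg_s=G+g_s\cdot(K+F-G)$. By~\eqref{eq:slack},
\begin{equation}\label{eq:absorb}
\omega(F+Kg_s)\le\omega(G)+5K\,\omega(g_s).
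\end{equation}

Let $t$ be small and dyadic, and put
\[
\rho=t^{2/5},\qquad M=\rho^2/t=t^{-1/5},\qquad\eps=M^{-1/2},\qquad s_*=\rho^2M^{-0.42},\qquad a=t^{1/100000}.
\]
A cell in $\D^4$ is \emph{regular} if $|\partial_iA|\ge2a$ on it for all $i$. The first lemma is the source of the saving. An exponent of $2$ in place of $1.93$ would gain nothing.

\begin{lem}\label{lem:small}
There is $K_*\lesssim M$ such that $\omega(g_t+K_*g_{s_*})\lesssim M^{1.93}$ on every regular cell of size at most $a\rho$.
\end{lem}

\begin{IEEEproof}
Call a point \emph{close} if $|A|\le s_*$ there. If the cell has no close point, the function is constant on it and there is nothing to prove. Otherwise fix a close point $\xi$.

\emph{Step 1: two normal forms.}
Put $v_i=\partial_iA(\xi)(x_i-\xi_i)/(a\rho)$ and $S=\sum_iv_i$. The $v_i$ are bounded, and
\[
A=A(\xi)+a\rho S+\rho^2Q(v)+\rho^3R_0,
\]
where $Q$ is a quadratic form with bounded coefficients and $R_0$ is tame. Suppose that
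\begin{equation}\label{eq:cong}
Q=Q'+\sum_iD_iv_i^2+S\lambda(v),
\end{equation}
where $Q'$ is quadratic, $\lambda$ is linear, and all coefficients are bounded. Put $U=1+(\rho/a)\lambda$ and $Z=(a/\rho)S+\sum_iD_iv_i^2+A(\xi)/\rho^2$. Since $\rho^3/a\le t$,
\begin{equation}\label{eq:normal}
A=\rho^2U\cdot(Z+Q')+tR,
\end{equation}
where $Z$ is additive, $U$ and $R$ are tame, and $|U|\ge1/2$.

Substitute $v_3=-v_1-v_2-v_4$ in $Q$, and let $q_{12},q_{14},q_{24}$ be the coefficients of $v_1v_2,v_1v_4,v_2v_4$. Two forms are related as in~\eqref{eq:cong} exactly when their triples differ by a multiple of $(1,1,1)$.

One choice is $Q'=v_4\lambda'(v)$ with $\lambda'=(q_{14}-q_{12})v_1+(q_{24}-q_{12})v_2$. Cut the range of $v_4$ into $O(M^{0.84})$ pieces of diameter $s_*/\rho^2$. On each piece, $Q'$ is an additive function plus $s_*/\rho^2$ times a tame one. By~\eqref{eq:normal} and Lemma~\ref{lem:smooth}(c),
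\begin{equation}\label{eq:coarse}
\omega(g_{s_*})\lesssim M^{0.84}.
\end{equation}

Now fix a nonreal number $\kappa$, to be chosen in Step 2. A second choice is $Q'=y^2$ with
\[
y=\kappa\mu v_1+\mu v_2+\mu'v_4,\qquad 2\mu\mu'=\frac{q_{14}-q_{24}}{\kappa-1},\qquad2\kappa\mu^2=q_{12}-q_{24}+\frac{q_{14}-q_{24}}{\kappa-1}.
\]
Interchanging parties 1 and 2 changes the last expression by $(q_{14}-q_{24})(\kappa+1)/(\kappa-1)$, up to sign. For one of the two orders we therefore have $|\mu|^2\gtrsim|q_{14}-q_{24}|$, and the equations have a bounded solution $\mu,\mu'$. We use this form from now on. At close points,
\begin{equation}\label{eq:close}
|S|\lesssim\rho/a\le\eps,\qquad|Z+y^2|\lesssim M^{-0.42}.
\end{equation}
We will also use the identities
\begin{equation}\label{eq:five}
y-\kappa\mu S=e_2+e_3+e_4,\qquad\kappa(y-\mu S)=e_1+e_3+e_5,
\end{equation}
where
\[
e_1=\kappa(\kappa-1)\mu v_1,\quad e_2=(1-\kappa)\mu v_2,\quad e_3=-\kappa\mu v_3,\quad e_4=(\mu'-\kappa\mu)v_4,\quad e_5=\kappa(\mu'-\mu)v_4 .
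\]
Each $e_j$ is known to one party, and $e_3$ serves in both identities.

\emph{Step 2: a number field.}
Let $\Pi(X)=(X^2+q)\prod_{j=1}^{100}(X-2j)-2$, where $q$ is a large even integer. This polynomial is irreducible by Eisenstein's criterion. It has $100$ real roots, near the numbers $2j$, and two nonreal roots, near $\pm\mathrm{i}\sqrt q$. Let $\kappa$ be a nonreal root and $\Lambda=\Z[\kappa]$. For $w\in\Lambda$, let $w'\in\R^{100}$ be its vector of real conjugates. The pairs $(w,w')$ form a lattice in $\C\times\R^{100}$.

For $\zeta\in\C$ define
\[
\pi(\zeta)=\bigl(2\re(\kappa^j\zeta/\Pi'(\kappa))\bigr)_{j=0}^{101}\in(\R/\Z)^{102},
\]
and let $\pi_0(\zeta)$ consist of the $51$ entries with $j$ even. The remaining entries form $\pi_0(\kappa\zeta)$. By Euler's lemma, the trace dual of $\Lambda$ is $\Lambda/\Pi'(\kappa)$. So $w\mapsto(\Tr(\kappa^jw/\Pi'(\kappa)))_j$ extends to a linear isomorphism $\C\times\R^{100}\to\R^{102}$ that carries the lattice onto $\Z^{102}$. It sends $(\zeta,0)$ to a lift of $\pi(\zeta)$. Hence, for any $\delta>0$,
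\begin{equation}\label{eq:bohr}
\pi_0(\zeta),\ \pi_0(\kappa\zeta)=O(\delta)\quad\Longrightarrow\quad|\zeta-w|+|w'|\lesssim\delta\ \text{ for some }w\in\Lambda .
\end{equation}

Choose $\delta$ and $\gamma$ with integer reciprocals such that $\delta^{-102}\asymp M^{0.6}$ and $\gamma\asymp M^{-0.01}$. Put $\Theta=\delta/\eps$. Let $c_0$ be a small constant, fixed below. By Minkowski's theorem, there is a nonzero $\varphi\in\Lambda$ with $|\varphi'|\le c_0/\delta$ and $|\varphi|\lesssim\delta^{50}$. Then $H=\varphi\Theta$ satisfies $|H|\lesssim\delta^{51}/\eps\asymp M^{0.2}$.

\emph{Step 3: testing a guess for $y$.}
Let $y_i$ be the term of $y$ that involves $v_i$, with $y_3=0$, and put $k=\sum_i[y_i/\eps]$. Then $|y-\eps k|\lesssim\eps$, and $\eps k$ takes $O(M)$ values, all bounded. For each such value $c$, put
\[
d=y-c,\qquad Z_c=Z+2cy-c^2 .
\]
The function $Z_c=\sum_iz_{c,i}(x_i)$ is additive, and $Z+y^2=Z_c+d^2$. Let $T_c$ be the indicator that all three of the following conditions hold.
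\begin{enumerate}
\item Round the entries of $\pi_0(\Theta e_j)$ to multiples of $\delta$, and call the result $\hat e_j$. Then $\hat e_2+\hat e_3+\hat e_4$ is within $C_1\delta$ of $\pi_0(\Theta c)$, and $\hat e_1+\hat e_3+\hat e_5$ is within $C_1\delta$ of $\pi_0(\Theta\kappa c)$.
\item Round each $2\re(H^2z_{c,i})\in\R/\Z$ to the nearest multiple of $\gamma$. The sum of the four results is within $3\gamma$ of $0$.
\item $k\equiv c/\eps$ modulo $C_2$.
\end{enumerate}
We claim that, for suitable constants $C_1,c_0,C_2$ and small $t$,
\begin{equation}\label{eq:claim}
\text{at a close point, }T_c=1\text{ if and only if }c=\eps k .
\end{equation}

Suppose $c=\eps k$, so that $|d|\lesssim\eps$. Condition 1 holds for a large enough $C_1$, by~\eqref{eq:close} and~\eqref{eq:five}. Condition 2 holds because $|H^2Z_c|\lesssim M^{0.4}(M^{-0.42}+\eps^2)=o(\gamma)$. Condition 3 is clear.

Conversely, suppose $T_c=1$. Condition 1, with~\eqref{eq:close} and~\eqref{eq:five}, gives $\pi_0(\Theta d),\pi_0(\kappa\Theta d)=O(\delta)$. By~\eqref{eq:bohr}, $\Theta d=w+O(\delta)$ with $w\in\Lambda$ and $|w'|\lesssim\delta$. Put $z=\varphi w\in\Lambda$. We fix $c_0$ so small that the Euclidean norm of $z'$ satisfies $|z'|^2\le1/2$. We have $Hd=z+O(M^{0.2}\eps)$, so $|z|\lesssim M^{0.2}$ and $H^2d^2=z^2+O(M^{-0.1})$. Therefore
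\[
H^2Z_c=H^2(Z+y^2)-H^2d^2=-z^2+O(M^{-0.02}).
\]
Condition 2 now gives $\dist(2\re z^2,\Z)\lesssim M^{-0.01}$. On the other hand, $\Tr z^2=2\re z^2+|z'|^2$ is an integer, so this distance equals $|z'|^2$. If $z\ne0$, its field norm is a nonzero integer, so $|z|^2|z'|^{100}\ge1$. This gives $|z'|^2\ge|z|^{-1/25}\gtrsim M^{-0.008}$, a contradiction for large $M$. Hence $w=0$, so $|d|\lesssim\eps$ and $|k-c/\eps|\lesssim1$. For a large enough integer $C_2$, condition 3 forces $c=\eps k$. This proves~\eqref{eq:claim}.

Each $\hat e_j$ has $\delta^{-51}\asymp M^{0.3}$ possible values. Under condition 1, the values of $\hat e_1,\hat e_2,\hat e_3$ leave $O(1)$ choices for $\hat e_4,\hat e_5$. Condition 2 allows $O(\gamma^{-3})$ tuples of rounded values, and condition 3 involves $O(1)$ tuples of residues. So $\{T_c=1\}$ is a disjoint union of $O(M^{0.93})$ cells. Moreover, each condition confines an additive function with values in a finite abelian group to $O(1)$ values. By Lemma~\ref{lem:smooth}(b),
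\begin{equation}\label{eq:Tc}
\omega(T_c)\lesssim M^{0.93},\qquad\|T_c\|\lesssim1 .
\end{equation}

\emph{Step 4: conclusion.}
The function $\Delta=\sum_i(y_i/\eps-[y_i/\eps])$ is tame, and it equals $d/\eps$ where $c=\eps k$. Put
\[
F_c=g\bigl(UZ_c/\eps^2+U\Delta^2+R\bigr),\qquad G=\sum_cT_cF_c .
\]
By Lemma~\ref{lem:smooth}(c), $\omega(F_c)\lesssim1$. By~\eqref{eq:normal} and $t=\rho^2\eps^2$, we have $g_t=\sum_c\one\{c=\eps k\}F_c$ on the whole cell. Thus $\|g_t\|\lesssim M$. By~\eqref{eq:Tc}, $\|G\|\lesssim M$ and $\omega(G)\lesssim M^{1.93}$. By~\eqref{eq:claim}, $G=g_t$ at close points. Now~\eqref{eq:absorb} and~\eqref{eq:coarse}, with $K_*$ a large multiple of $M$, bound the weight by $O(M^{1.93}+M^{1.84})$.
\end{IEEEproof}

The next lemma passes from small cells to larger ones. A cell of size $r$ contains on the order of $r^{-6}$ relevant subcells, but we pay for only about $r^{-4}$ of them.

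\begin{lem}\label{lem:merge}
Let $0<r\le1$. Suppose that $f$ is constant on $\{|A|\ge r^2\}$ and has weight at most $w$ on every regular cell of size at most $r^2/a$. Then there is $K\asymp r^{-4.001}w$ such that $\omega(f+Kg_{r^2})\lesssim K$ on every regular cell of size at most $r$.
\end{lem}

\begin{IEEEproof}
We first recall Behrend's argument. The Gaussian integers of modulus at most $N$ can be colored with $O(N^{0.001})$ colors so that every monochromatic solution of $\tau_1+\tau_2+\tau_3=3\tau_4$ is constant. To see this, translate them into the positive quadrant and write both coordinates with $m=2000$ digits in a base $B\lesssim N^{1/m}$. Record which third of $[0,B)$ contains each digit, and record the sum of the squares of all digits. This uses $O(B^2)$ colors. In a monochromatic solution, each digitwise combination has modulus less than $B$, so all of them vanish. The digit vectors lie on a sphere, and strict convexity makes them equal.

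Fix a point $\xi$ of the cell and put $k_i=[\partial_iA(\xi)(x_i-\xi_i)/r^2]$, so that $|k_i|\lesssim1/r$. Fixing $k_1,\ldots,k_4$ defines a regular subcell of size at most $r^2/a$. The function $A/r^2$ is additive up to a tame term, so $\omega(g_{r^2})\lesssim1$ by Lemma~\ref{lem:smooth}(c). Call a subcell \emph{near} if $|A(\xi)/r^2+\sum_ik_i|\le L$. We choose the integer $L$ so that $|A|\ge r^2$ on all other subcells.

Classify the near subcells by $e=\sum_ik_i$, by $k_2-k_1$ and $k_3-k_1$, by $k_1$ modulo $3L$, and by the color of $k_1$. There are $O(r^{-4.001})$ classes. Within a class, any one $k_i$ determines $\tau=k_1$ and hence the subcell. Suppose we take the $i$th side from the member of the class with parameter $\tau_i$, for each $i$. The resulting subcell has label sum $e+\tau_1+\tau_2+\tau_3-3\tau_4$. Unless all the $\tau_i$ are equal, this differs from $e$ by a nonzero multiple of $3L$, so the subcell is not near.

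On each member $\tau$ of a class, write $f=w\,\mathsf{E}\prod_if_i^{\tau,\lambda_\tau}(x_i)$ with independent random $\lambda_\tau$. Let party $i$ use the factor belonging to the member whose $i$th side contains $x_i$, and use zero if there is none. This defines a function of weight at most $w$. It equals $f$ on the members of the class and vanishes on all other near subcells.

Let $G$ be the sum of these functions over the classes. Then $\omega(G)\lesssim r^{-4.001}w$, and $G=f$ on the near subcells. On the other subcells, if there are any, $f$ equals a constant $f_\infty\le w$. So $f-G=(1-\one_{\rm near})(f_\infty-G)$. By Lemma~\ref{lem:smooth}(b), $\|\one_{\rm near}\|\lesssim1$, and hence $\|f-G\|\lesssim r^{-4.001}w$. The lemma follows from~\eqref{eq:absorb}.
\end{IEEEproof}

It remains to treat the zeros of $A$ at which a partial derivative vanishes. The following is proved in Appendix~\ref{apx:deg}.

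\begin{lem}\label{lem:deg}
Let $A$ be irreducible and depend on all four variables, and let $\mathcal B=\{A=0,\ \prod_i\partial_iA=0\}$. For small $b$, cut $\D^4$ by a grid of mesh $b/2$ into cells. Let $\Omega$ be the union of the cells that have a point within distance $b$ of $\mathcal B$. There is a constant $c>0$ such that for $0<s\le b^2$:
\begin{itemize}
\item[(a)] $\omega(g_s\one_\Omega)\lesssim s^{-2}\log^6(1/s)$;
\item[(b)] $\omega(g_s\one_\Omega+Kg_b)\lesssim b^{c}s^{-2}\log^{12}(1/s)$ for some $0\le K\lesssim b^{2+c}s^{-2}\log^6(1/s)$.
\end{itemize}
\end{lem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:four}]
By Theorem~\ref{thm:crit} and~\eqref{eq:chart}, we must show that $\omega(|A|^2)<\infty$ on $\D^4$. The factors of a multi-affine polynomial involve disjoint sets of variables. By Corollary~\ref{cor:three} and submultiplicativity, we may therefore assume that $A$ is irreducible and depends on all four variables.

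Put $r_j=a\rho^{2^{j-10}}$ for $0\le j\le10$, so that $r_{j+1}=r_j^2/a$ and $r_{10}=a\rho$. Start from Lemma~\ref{lem:small} and apply Lemma~\ref{lem:merge} with $r=r_9,r_8,\ldots,r_0$. This produces a function
\[
f=g_t+K_*g_{s_*}+\sum_{j=0}^9K_jg_{r_j^2}
\]
whose weight is $O(K_0)$ on every regular cell of size at most $r_0$. Since $\prod_{i=j}^9r_i\ge a^{11}\rho/r_j$,
\[
K_j\lesssim M^{1.93}\Bigl(\frac{r_j}{a^{11}\rho}\Bigr)^{4.001}\le r_j^4\,t^{-1.9864}a^{-55}.
\]
In particular,
\begin{equation}\label{eq:K}
K_jr_j^{-4}\lesssim t^{-1.99},\qquad K_0r_0^{-8}\lesssim t^{-1.99},\qquad K_*s_*^{-2}\lesssim t^{-1.968}.
\end{equation}

By \L ojasiewicz's inequality~\cite{bm}, there is a constant $L$ such that $|A|+|\prod_i\partial_iA|\gtrsim\min\{1,\dist(x,\mathcal B)\}^L$ on $\D^4$. Take $b=t^\beta$ in Lemma~\ref{lem:deg}, with $\beta>0$ so small that $a=o(b^L)$ and $r_0\le b$. At every point outside $\Omega$, either $|A|\ge3a$ or all $|\partial_iA|\ge3a$. Cut the complement of $\Omega$ into $O(r_0^{-8})$ cells of size at most $r_0$. Since $r_0=o(a)$, each of them is either regular or satisfies $|A|\ge r_0^2$. In the second case $f$ is a constant of order at most $K_0$. By~\eqref{eq:K}, $\omega(f\one_{\Omega^c})\lesssim t^{-1.99}$.

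On $\Omega$, we bound $f-g_t$ by Lemma~\ref{lem:deg}(a) and~\eqref{eq:K}, and we treat $g_t$ by Lemma~\ref{lem:deg}(b). Fix $0<\eta<\min\{0.01,\beta c\}$. We conclude that for every sufficiently small dyadic $t$ there are numbers $K_{t,s}\ge0$, indexed by dyadic $s$, such that
\begin{equation}\label{eq:main}
\sum_sK_{t,s}\,s^{-2}\le t^{\eta-2},\qquad\omega\Bigl(g_t+\sum_sK_{t,s}\,g_s\Bigr)\le t^{\eta-2}.
\end{equation}

Finally, we compensate for the added terms. Choose $t_0$ so that~\eqref{eq:main} holds for all dyadic $t\le t_0$ and $\sum_{t\le t_0}t^\eta\le1/2$. For a sequence $u=(u_t)_{t\le t_0}$, put
\[
(\mathcal Ku)_s=\sum_{t\le t_0}u_tK_{t,s}\,t^2/s^2 .
\]
The operator $\mathcal K$ is positive and has norm at most $1/2$ in the supremum norm. By the contraction principle, there are $u_s\in[0,1]$ with $u_s=1-(\mathcal Ku)_s$ for all $s\le t_0$. Then~\eqref{eq:layer} gives the exact identity
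\[
c_g|A|^2=\sum_{t\le t_0}u_tt^2\Bigl(g_t+\sum_sK_{t,s}\,g_s\Bigr)+\sum_{s>t_0}\bigl(1-(\mathcal Ku)_s\bigr)s^2g_s .
\]
All coefficients are nonnegative. The first sum has weight at most $1/2$ by~\eqref{eq:main}, and the second has finite weight by~\eqref{eq:tail}.
\end{IEEEproof}

\section{Lower Bound for Six Qubits}\label{sec:lower}

We now show that no scheme can cover all states of six qubits. Group the variables of $A$ as $x,y\in\C^3$, and define the $4\times4$ determinant
\[
J(A)=\det\begin{pmatrix}0&\partial_yA\\(\partial_xA)^T&\partial^2_{xy}A\end{pmatrix}.
\]

\begin{example}\label{ex:six}
The state $\frac12(|100000\rangle+|000100\rangle+|010010\rangle+|001001\rangle)$ has $2A=x_1+y_1+x_2y_2+x_3y_3$. At the origin, $A=0$ and $J(A)\ne0$.
\end{example}

We use a standard consequence of H\"ormander's $L^2$ theorem for Fourier integral operators~\cite[Sec.~4.3]{hormander}. Let $X,Y\subseteq\R^N$ be open and let $\Phi:X\times Y\to\R^k$ be smooth. Suppose that
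\[
\begin{pmatrix}0&\partial_y\Phi\\(\partial_x\Phi)^T&\partial^2_{xy}(\theta\cdot\Phi)\end{pmatrix}
\]
is nonsingular whenever $\Phi=0$ and $\theta\in\R^k\setminus\{0\}$. Then $f\mapsto\int f(x)\delta(\Phi(x,\cdot))\,dx$ maps $L^2_{\rm comp}(X)$ continuously into the Sobolev space $H^{(N-k)/2}_{\rm loc}(Y)$.

\begin{thm}\label{thm:six}
A pure six-qubit state is not simulable if $J(A)\ne0$ at some zero of $A$. For every $n\ge6$, the simulable pure states of $n$ qubits lie in a proper algebraic subset. Both statements hold even when only projective measurements are allowed.
\end{thm}

\begin{IEEEproof}
At the given zero $\partial_yA\ne0$, say $\partial_{y_1}A\ne0$. Nearby we can write $A=U\Phi$, where $U\ne0$ and $\Phi=y_1-\Psi(x,y_2,y_3)$. On the zero set, $J(A)=U^4J(\Phi)$. Regard $\Phi$ as a map to $\R^2$. The real matrix above represents the real part of a complex bilinear form of determinant $\bar\theta^2J(\Phi)$, so it is nonsingular. H\"ormander's theorem therefore applies in a neighborhood of the zero, with $N=6$ and $k=2$.

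Suppose that the state is simulable. By Theorem~\ref{thm:crit} and~\eqref{eq:chart}, $|A|^2$ has finite weight on bounded cells. Take smooth cutoffs $\chi_1(x),\chi_2(y)\in[0,1]$ with small supports, equal to one at the given zero. Then
\[
\chi_1\chi_2|A|^2=\int f_\lambda(x)h_\lambda(y)\,d\nu(\lambda),
\]
where $\nu$ is finite, $0\le f_\lambda\le\chi_1$ and $0\le h_\lambda\le\chi_2$. The functions $u_\lambda(y)=\int f_\lambda(x)\delta(\Phi(x,y))\,dx$ are nonnegative and uniformly bounded in $H^2$ near the support of $\chi_2$. For small $z\in\C$, put
\[
I_\lambda(z)=\int u_\lambda(y_1-z,y_2,y_3)\,h_\lambda(y)\,dy .
\]
By Cauchy--Schwarz and the continuity of translation in $L^2$, the $I_\lambda$ are uniformly bounded in $C^2$. Also $I_\lambda$ is the density of the image of $f_\lambda h_\lambda\,dx\,dy$ under $\Phi$. Integrating over $\lambda$ gives
\begin{equation}\label{eq:push}
\int I_\lambda(z)\,d\nu(\lambda)=|z|^2m(z),\qquad m(z)=\iint\chi_1\chi_2|U|^2\delta(\Phi-z)\,dx\,dy .
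\end{equation}
This holds for every small $z$, since both sides are continuous. The function $m$ is smooth and $m(0)>0$.

Taking $z=0$ shows that $I_\lambda(0)=0$ for almost every $\lambda$. For these $\lambda$, $u_\lambda$ vanishes almost everywhere on $\{h_\lambda>0\}$. The gradient of an $H^1$ function vanishes almost everywhere on its zero set. Applying this twice shows that the second derivatives of $u_\lambda$ vanish almost everywhere on $\{h_\lambda>0\}$. So the Laplacian of $I_\lambda$ is zero at $z=0$. By dominated convergence, the Laplacian of~\eqref{eq:push} at $z=0$ reads $0=4m(0)$, a contradiction.

For the second statement, set any variables beyond the first six to zero, which does not increase the weight. Evaluate $J(A)$ at the zero given by $x=0$, $y_2=y_3=0$ and $y_1=-A(0)/\partial_{y_1}A(0)$. The result is a rational function of the coefficients of the state. By Example~\ref{ex:six}, it is not identically zero.
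\end{IEEEproof}

With five qubits, one side of any bipartition has at most two complex variables. The same estimate then yields only one derivative, where the proof needs two. The scheme of Section~\ref{sec:four} does not extend either, because the analogue of Lemma~\ref{lem:merge} for five parties costs about $r^{-6}$ instead of $r^{-4}$. Whether every five-qubit state is simulable remains open.

\appendix

\subsection{Proof of Lemma~\ref{lem:smooth}}\label{apx:smooth}

(a) A product of four complex functions of modulus at most one, each depending on one party, has norm at most $4^4$. Multiply $h$ by a cutoff and expand it in an absolutely convergent Fourier series. This gives $\|h\|\lesssim1$.

Now let $h\ge0$, and let $k$ be the number of real coordinates. The preimage of a half-open dyadic cube in the coordinate space is a cell. If the cube has side $\delta\le1$ and center $\xi$, rescaling the first assertion gives $\|h-h(\xi)\|\le C\delta$ on that cell. Consider the maximal such cubes with $h(\xi)\ge C\delta$. They are disjoint and cover $\{h>0\}$. By maximality, or by the boundedness of $h$ when $\delta=1$, each has $h(\xi)\lesssim\delta$. By~\eqref{eq:slack}, $\omega(h^N)\le(5h(\xi))^N\lesssim\delta^N$ on it. There are $O(\delta^{-k})$ cubes of side $\delta$, and the sum over dyadic $\delta$ converges because $N>k$.

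(b) The indicator is the average of $\phi(k-e)$ over the characters $\phi$ of the group. Each term has norm at most $4^4$.

(c) For an additive $k$ with values in $\Z^2$, the indicator $\one\{k\ne e\}$ is a constant multiple of
\[
\int_{[0,2\pi]^2}\bigl(1-\cos(\theta\cdot(k-e))\bigr)^5d\theta .
\]
The integrand depends on four coordinates, the local phases modulo $2\pi$. By (a), this indicator has bounded weight.

Write $Z=\sum_iz_i$ and $F=g(UZ+R)$. Choose a constant $L$ such that $|UZ+R|\ge1$ whenever $|Z|\ge L$, and let $Y=\one\{|\sum_i[z_i]|>L+4\}$. This is a product of $O(1)$ indicators of the kind above, so $\omega(Y)\lesssim1$. If $Y=1$, then $F=1$. If $Y=0$, then $|Z|\le L+8$.

Fix a smooth doubly periodic function that is the identity on the disc of radius $L+8$, and let $Z^\flat$ be its value at $Z$. This is tame, with the residues of the $z_i$ as coordinates. Put $F^\flat=g(UZ^\flat+R)$. Since every root of $g$ is smooth, (a) gives $\omega(F^\flat)\le K$ for a constant $K\ge1$. Checking $Y=0$ and $Y=1$ shows that
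\[
F=\bigl(F^\flat+Y\cdot(K-F^\flat)\bigr)\bigl(1-(1-K^{-1/m})Y\bigr)^m
\]
for every positive integer $m$. Choose a constant $m$ with $\|(1-K^{-1/m})Y\|\le1$. Both factors then have bounded weight by~\eqref{eq:slack}.

\subsection{Proof of Lemma~\ref{lem:deg}}\label{apx:deg}

The set $\mathcal B$ is the union of the sets $\mathcal B_j=\{A=\partial_jA=0\}$. Assign each cell of $\Omega$ to one $j$ such that it has a point within $b$ of $\mathcal B_j$. It is enough to treat the cells assigned to $j=4$ and then add the four results.

Write $A=A_0+x_4A_1$. By the hypothesis on $A$, the polynomials $A_0$ and $A_1$ are coprime. So $E=\{A_0=A_1=0\}\subset\C^3$ has dimension at most one, and $\mathcal B_4=E\times\C$. By local parametrization of algebraic curves, $E\cap(2\D)^3$ is covered by finitely many sets $\gamma(\D)$. Each $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ is holomorphic near $\D$, takes values in $E$, and may be constant.

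Let $\mathcal N=\D\cap b\Z[\mathrm i]$. A \emph{slab} is the set of points whose fourth coordinate lies in a given side of the grid. There are $O(b^{-2})$ slabs. In its first three coordinates, each of our cells lies within $O(b)$ of $\gamma(\tau)$ for some $\gamma$ and some $\tau\in\mathcal N$. Hence there are $O(b^{-4})$ cells, and $|A|,|A_1|\lesssim b$ on each of them.

(a) Cut the fourth side of a cell into $O(b^4/s^2)$ pieces of diameter at most $s/b$. On a piece with base point $\xi_4$,
\begin{equation}\label{eq:pert}
\frac As=\frac{A(x_1,x_2,x_3,\xi_4)}s+\frac{(x_4-\xi_4)b}s\cdot\frac{A_1}b .
\end{equation}
Here $A_1/b$ is a polynomial with bounded coefficients in the coordinates $(x_i-\xi_i)/b$, where $\xi_i$ is a base point of the $i$th side. So the last term is tame. By Lemma~\ref{lem:three}, $g_s$ has weight $O(W)$ on the cell, where $W=b^4s^{-2}\log^6(1/s)$. Summing over the cells gives (a).

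(b) We combine cells into groups that cost $O(W)$ each. First split the cells into $O(1)$ families, each attached to one $\gamma$. We arrange that a family has at most one cell for each slab and each $\tau$, and that its cells share their $i$th side whenever $\gamma_i$ is constant. Families with constant $\gamma$ contain $O(b^{-2})$ cells, and we leave these ungrouped. For any other family, let $I\ne\emptyset$ be the set of $i$ for which $\gamma_i$ is not constant.

Suppose that $|I|\ge2$, and consider
\[
h=A\bigl(\gamma_1(\tau_1),\gamma_2(\tau_2),\gamma_3(\tau_3),x_4\bigr).
\]
Set $\tau_i=\tau'$ for one $i\in I$, and set the other parameters equal to $\tau$. Then
\[
h=(\gamma_i(\tau')-\gamma_i(\tau))\,\partial_iA(\gamma(\tau),x_4).
\]
This is not identically zero. Otherwise $A_0$ and $A_1$ would vanish on the surface obtained from $\gamma$ by freeing its $i$th coordinate, contrary to $\dim E\le1$. In particular, $h$ itself is not identically zero. As $|I|\le3$, this covers every pattern of equalities among $(\tau_i)_{i\in I}$ other than all being equal.

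For a nonzero holomorphic function near a closed polydisc, the set where its modulus is at most $\delta$ has volume $O(\delta^{c'})$ for some $0<c'\le1$. This follows from the Weierstrass preparation theorem. Fix a large constant $L$, and evaluate $h$ with $x_4$ at a base point of a slab. For each of the patterns above, $|h|<Lb$ for only a fraction $O(b^{c'})$ of the choices of a slab and of parameters in $\mathcal N$. We take the same $c'$ for all families.

Put $c=c'/4$ and $m=\lfloor b^{-c}\rfloor$. Partition $\mathcal N$ at random into blocks of size $m$, with fewer than $m$ points left over. Call a block \emph{spoiled} for a slab if $|h|<Lb$ for some $(\tau_i)_{i\in I}$ from the block that are not all equal. If $|I|=1$, no block is called spoiled. The expected fraction of spoiled pairs of a block and a slab is $O(m^3b^{c'})=O(b^c)$. Fix a partition that attains this bound.

A \emph{group} consists of the cells of one family in one slab whose parameters lie in one unspoiled block. There are $O(b^{-2+c})$ groups in each slab, and $O(b^{-4+c})$ cells are left ungrouped in total.

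Let $X$ be the cell whose $i$th side is the union of the $i$th sides of the members of a group. If $|I|=1$, then $X$ is the union of the members. If $|I|\ge2$, mixing sides from different members gives a cell on which $|A|\ge Lb-O(b)$. For large $L$, this exceeds both $b$ and the bound for $|A|$ on the members. In either case, the members have distinct $i$th sides for each $i\in I$, and $|A|\ge b$ on the rest of $X$.

A party in $I$ thus knows which member its side belongs to, and can include the coefficients of $A_1/b$ for that member among its coordinates. With each party using the base point of its own side, the last term of~\eqref{eq:pert} extends to a tame function on $X$, over each piece of the fourth side. Lemma~\ref{lem:three} gives a function $F_X$ on $X$ that has weight $O(W)$ and equals $g_s$ on the members. A point of $X$ lies in a member exactly when the parties in $I$ name the same member. By Lemma~\ref{lem:smooth}(b), the part of $F_X$ outside the members has norm $O(W)$.

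Let $G$ be the sum of the $F_X$ and of the restrictions of $g_s$ to the ungrouped cells. Then $\omega(G)\lesssim b^{-4+c}W$. On each slab, $G$ differs from the restriction of $g_s$ to our cells by a function that vanishes on $\{|A|<b\}$ and has norm at most $K$, for some $K\lesssim b^{-2+c}W$ that is the same for all slabs. On each slab, Lemma~\ref{lem:three} also gives $\omega(g_b)\lesssim\log^6(1/b)$. Applying~\eqref{eq:absorb} on each of the $O(b^{-2})$ slabs proves (b).

\end{document}
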